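\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\operatorname{id}}

\title[Khovanov homology and infinite exotic families]{Khovanov homology and infinite families of\\ exotic surfaces in the 4-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Khovanov homology distinguishes infinite families of exotically knotted surfaces with a common boundary, including infinite families of ribbon disks. Such families occur in every smooth concordance class and in every genus that the class allows. The main step is to show that a swallow-follow isotopy acts with infinite order on the Khovanov complex of a doubled knot. We then use braided surfaces to transplant the resulting disks into an arbitrary concordance class.
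\end{abstract}

\maketitle

\section{Introduction}

An oriented surface $\Sigma\subset B^4$ bounded by a knot $K$ induces a map $\Kh(\Sigma)\colon \zz\to\Kh(K)$ on Khovanov homology \cite{Kho00}. Up to sign, this map depends only on the smooth isotopy class of $\Sigma$ rel boundary \cite{Jac04,MWW22}. Hayden and Sundberg \cite{HS24} showed that it detects \emph{exotic} pairs, meaning surfaces that are topologically but not smoothly isotopic. For each $g\geq0$, they found infinitely many knots with trivial symmetry group that bound an exotic pair of genus-$g$ surfaces with different maps.

Boundary sums turn pairs into large finite families, but the knot grows with the size of the family. We show that a single knot can carry an infinite family, even of disks, and that its concordance class can be prescribed. Let $g_4$ denote the smooth slice genus.

\begin{thm}\label{thm:main}
Let $K$ be any knot and let $N\geq g_4(K)$. There are ribbon concordances from $K$ to infinitely many hyperbolic knots $K'$ with trivial symmetry group and the following property. For every $g$ with $g_4(K)\leq g\leq N$, the knot $K'$ bounds connected, oriented, genus-$g$ ribbon surfaces $\Sigma_n\subset B^4$, $n\in\zz$, that are all topologically isotopic rel boundary and satisfy
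\[
\Kh(\Sigma_n)\neq\pm\Kh(\Sigma_{n'})\qquad\text{whenever } n\neq n'.
\]
No diffeomorphism of $B^4$ carries one of these surfaces to another.
\end{thm}

Taking $K$ to be the unknot and keeping two surfaces recovers \cite[Theorem 1.1]{HS24}.

\begin{rem}
The restrictions in Theorem~\ref{thm:main} are all necessary. The slice genus is a concordance invariant. Some upper bound $N$ is needed because $\Kh(K')$ is finitely generated and a genus-$g$ surface gives a class in quantum degree $1-2g$. The knot must be allowed to change, since the map of a connected surface bounded by the unknot depends only on its genus \cite{Tan06}. Finally, a knot bounds only countably many surfaces up to isotopy.
\end{rem}

All of our families come from one core example. Litherland's deform-spinning \cite{Lit79} assigns to a framed knot $K_0$ a sequence of slice disks $D_n$ for $-K_0\#K_0$, where $-K_0$ is the reversed mirror. The disk $D_n$ is obtained from the standard one by rolling $n$ times along the framing; see \S\ref{subsec:roll}.

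\begin{thm}\label{thm:core}
Let $K_0=T_{2,3}\#T_{3,3k+1}$ with $k\gg0$, suitably framed. The negative Whitehead doubles $\Wh(D_n)$, $n\in\zz$, are ribbon disks that are topologically isotopic rel boundary, and their maps on Khovanov homology are pairwise distinct up to sign. Moreover, their common boundary has a self-isotopy that acts with infinite order on its Khovanov homology.
\end{thm}

We never compute a long movie. Rolling acts unipotently on the complex of the doubled knot, so over $\qq$ it suffices to show that the action is nontrivial. The double of $T_{3,3k+1}$ is a highly twisted 6-braid. On the top homological degrees of its complex we construct an operator $\Phi$ that is natural for all chain maps. A tangle sliding around $K_0$ passes through the braid three times, and $\Phi$ notices exactly one of the three returns from the bottom of the braid to the top. The trefoil summand supplies a class on which this discrepancy is nonzero.

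\smallskip
\textbf{Connections with other infinite families} \ Juh\'asz, Miller, and Zemke \cite{JMZ21} used twisted rim surgery and a perturbed Floer theory to find infinite exotic families of positive genus. Rim surgery on a disk is only local knotting, and Khovanov homology sees neither local knotting \cite[\S2.4]{HS24} nor rim surgery, by a theorem of Ren and Zhan \cite{RZ26}. It follows that our surfaces stay distinct after any sequence of these operations. In particular, they cannot be produced by tying in exotic 2-knots such as the one announced in \cite{Ope26}, which we do not use. Meier and Miller \cite{MM25} found infinite families of disks that are distinct modulo local knotting, but those are distinguished by fundamental groups and so are not exotic. To our knowledge, Theorem~\ref{thm:core} gives the first infinite family of exotic disks modulo local knotting, and the first infinite exotic family of any genus detected by Khovanov cobordism maps.

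\smallskip
\textbf{Connections with rolling and doubling} \ Juh\'asz and Zemke \cite{JZ20} distinguished roll-spun disks from standard ones using knot Floer homology, and the same torus twist underlies Gompf's infinite order corks \cite{Gom17}. For Khovanov homology, Yoon \cite{Yoo26} proved a partial insensitivity result for undoubled roll-spun disks. Whitehead doubling as a source of exotic pairs is due to \cite{HKMPS,GHKP}; see also \cite{DMT26}. Here doubling has a second job, since our obstruction lives on two parallel sheets.

\section{Preliminaries}

We use rational coefficients unless stated otherwise, and set $A=\qq[x]/(x^2)$. Maps that differ over $\qq$ also differ over $\zz$.

\subsection{Cobordism maps}
We view $\Sigma\subset B^4$ as a cobordism $\emptyset\to\partial\Sigma$ and identify $\Kh(\Sigma)$ with the image of $1$. The maps $\partial\Sigma\to\emptyset$ used in \cite{HS24} are dual to ours under mirroring, so Theorem~\ref{thm:main} holds in either convention. Cobordism maps are isotopy invariants up to sign for tangles in a ball, compatibly with planar gluing \cite{BN05}, and for links in $S^3$ \cite{MWW22}.

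A cobordism is \emph{ribbon} if it has a movie with no deaths. Levine and Zemke \cite{LZ19} proved that a ribbon concordance of links followed by its reverse induces $\pm\id$. In particular, ribbon concordances induce injections.

\subsection{Tangle complexes}
An \emph{$r$-tangle} has $r$ endpoints at the top of a box and $r$ at the bottom. We write $YZ$ for $Y$ stacked above $Z$, and $\bar Z$ for the reflection of $Z$ in a horizontal plane. Closing the rightmost strand gives $\tr Z$, and $\cl Z=\tr^rZ$ is the closure. The trivial braid is $\one$. Among 2-tangles, $e$ consists of two horizontal arcs and $Y+Z$ is the horizontal sum.

We use the same letter for a diagram and for its complex in Bar-Natan's category of dotted cobordisms \cite{BN05}, usually suppressing grading shifts. Thus the positive braid generator is $\sigma=[\one\to e]$, and $\sigma^{-1}=[e\to\one]$. Let $\Hom(Y,Z)$ be the space of homotopy classes of chain maps of all bidegrees, and let $f\otimes f'$ denote stacked maps.

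A diagram is \emph{flat} if it has no crossings and no circles. For flat $d$, the space $\Hom(d,Z)$ is $\Kh(\cl(\bar dZ))$, with a quantum shift depending only on $r$. The \emph{weight} of a dotted cobordism between flat diagrams is the negative of its quantum degree. Saddles have weight 1, dots have weight 2, and all weights are nonnegative. Only multiples of identity maps have weight 0. By delooping and Gaussian elimination \cite{BN07}, every complex is the direct sum of a contractible complex and a \emph{minimal} one, whose terms are sums of flat diagrams and whose differential has entries of positive weight.

\subsection{Visible cobordisms}
For flat $d$, let $M_d$ be the linear functor that sends $d$ to $\qq$ and kills all other flat diagrams and all maps of positive weight. Put
\[
F(Z)=H^*(M_{\one}Z).
\]
This is the sutured Khovanov homology of $Z$, as in \cite{Kho05,GW10}.

\begin{lem}\label{lem:F}
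There are natural isomorphisms $F(YZ)\cong F(Y)\otimes F(Z)$, and $F$ is unchanged by adding a vertical strand on either side. There is also a natural map $\pi\colon F(\tr Z)\to F(Z)$, which reads off the coefficient of the label $1$ on the circle in $\tr\one$.
\end{lem}

\begin{proof}
A product of flat $r$-tangles has $r$ through strands only if both factors are $\one$. This gives the first claim, and the second is immediate. For the third, let $f\colon d\to\one$ have weight $w>0$. The diagram $\tr d$ has at most one circle, so it deloops into flat diagrams with quantum shifts $s\leq1$. The label $1$ corresponds to the summand of $\tr\one$ with shift $1$. An entry of $\tr f$ into that summand has weight $w+1-s>0$, so $M_{\one}$ kills it.
\end{proof}

Iterating gives $\pi\colon\Kh(\cl Z)\to F(Z)$. For a cobordism or chain map $S\colon\one\to Z$, set $[S]=F(S)(1)\in F(Z)$, and call $S$ \emph{visible} if $[S]\neq0$. Closing up a cobordism $S$ and capping $\cl\one$ with disks gives a surface $\widehat S\subset B^4$. By naturality,
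\begin{equation}\label{eq:pi}
\pi(\Kh(\widehat S))=[S].
\end{equation}
When $Z$ is a braid, $\pi$ is dual to Plamenevskaya's class \cite{Pla06} of the mirror.

Lemma~\ref{lem:F} shows that visibility is preserved by stacking, by adding vertical strands, by conjugating with a braid, and by closing a strand and capping the new circle. Any ribbon concordance out of $\one$ is visible too. Indeed, composing it with its reverse gives a scalar multiple of $\id_{\one}$ for degree reasons, and taking closures shows that the scalar is $\pm1$.

For a diagram $Z$, let $d$ be its all-1 resolution with the circles deleted. Define the chain map $\iota_Z\colon d\to Z$ by creating the circles, labeled $1$, and including the resolution. If this resolution is the oriented one, then $\pm\iota_Z$ is induced by births followed by a half-twisted band at each crossing (cf.\ \cite[\S5.2]{HS24}).

\begin{lem}\label{lem:adequate}
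Let $Z$ be a 2-tangle diagram with $d=\one$, and suppose that every crossing touches two different components of the all-1 resolution. Then $\iota_Z$ is visible.
\end{lem}

\begin{proof}
Consider an edge of the cube that ends at the all-1 resolution. If its crossing touches both arcs, then $M_{\one}$ kills its source. Otherwise the edge splits off a circle, and every output term has a dot or a label $x$. So the generator with all labels $1$ occurs in no boundary.
\end{proof}

\subsection{Rolling}\label{subsec:roll}
Let $K_0$ be a framed knot with tubular neighborhood $V=D^2\times S^1$, and take two oppositely oriented parallel copies of $K_0$ in $V$. Remove a small ball $B\subset V$ that meets them in a trivial braid. What remains is a 2-tangle $T$, the \emph{double} of $K_0$. Filling $B$ with a 2-tangle $W$ gives the satellite $\cl(WT)$. Let $\varphi_s$ be an ambient isotopy of $S^3$ that rotates $V$ once in the $S^1$ direction. It slides $W$ around $K_0$ and induces an automorphism $\mu_W$ of $\Kh(\cl(WT))$.

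\begin{lem}\label{lem:roll}
There is an isotopy of $S^3$ from $\id$ to $\varphi_1$ that fixes $B$ and whose trace $t\colon T\to T$ satisfies $\mu_W=\pm\cl(\id_W\otimes t)$ for every $W$.
\end{lem}

\begin{proof}
Restriction from $\mathrm{Diff}^+(S^3)$ to the space of oriented embeddings of $B$ is a fibration, and it is a homotopy equivalence on $SO(4)$. So the loop $\varphi_s|_B$ lifts to a based loop $r_s$ of diffeomorphisms that is homotopic into $SO(4)$. The desired isotopy is $r_s^{-1}\varphi_s$. The loop $r_s$ is homotopic either to the constant loop or to a full rotation of the projection plane. Both act by $\pm\id$ on Khovanov homology.
\end{proof}

For any string link $T$, the product $T\times I$ can be read as a ribbon concordance $c_T\colon\one\to\bar TT$, and also as a concordance $T\bar T\to\one$. The composites $T\to T\bar TT\to T$ and $\bar T\to\bar TT\bar T\to\bar T$ are isotopic to products. Lemma~\ref{lem:F} therefore gives
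\begin{equation}\label{eq:coev}
[c_T]=\sum_l\bar\xi_l\otimes\xi_l
\end{equation}
for some bases $\{\bar\xi_l\}$ of $F(\bar T)$ and $\{\xi_l\}$ of $F(T)$.

When $T$ is the double of $K_0$, set
\[
c_n=(\id_{\bar T}\otimes t^n)\circ c_T .
\]
Both the product and the isotopy carry along the tube containing $T$, and $\varphi_1$ is the identity on $V$. Hence $\widehat c_n$ consists of two parallel copies of a slice disk for $-K_0\#K_0$. This is the disk $D_n$.

\section{Distinguishing rolled disks}

The goal of this section is the following result.

\begin{thm}\label{thm:order}
For $k\gg0$ and a suitable framing, the double $T$ of $T_{2,3}\#T_{3,3k+1}$ has the property that the classes $[c_n]\in F(\bar TT)$ are pairwise distinct up to sign.
\end{thm}

\subsection{Unipotence}

\begin{prop}\label{prop:unipotent}
For every framed knot, the sign of $t$ can be chosen so that $t-\id$ is nilpotent in $\Hom(T,T)$.
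\end{prop}

\begin{proof}
The isotopy $\varphi_s$ preserves the link $\cl T$ setwise. By Lemma~\ref{lem:roll}, we may choose the sign so that $t$ acts as the identity on $\Hom(\one,T)=\Kh(\cl T)$.

The link $\cl(eT)$ is an unknot, so $\Hom(e,T)\cong A$. The action of $t$ on it is $A$-linear, degree-preserving, and invertible over $\zz$, so it is $\pm\id$. The saddle map $\Hom(e,T)\to\Hom(\one,T)$ commutes with $t$. It is nonzero, because it sends $1$ to the class of an annulus whose double is a torus, and a torus evaluates to $\pm2$ \cite{Tan06}. So $t$ is the identity on $\Hom(e,T)$ as well.

By the long exact sequence, the class of complexes $Z$ for which $t-\id$ acts nilpotently on $\Hom(Z,T)$ is closed under shifts and cones. It contains $\one$ and $e$, so it contains $T$. Now apply a high power of $t-\id$ to $\id_T$.
\end{proof}

We fix this sign from now on.

\subsection{The doubled trefoil}
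We call strands $2j-1$ and $2j$ the $j$th \emph{cable}. A superscript $[j]$ places a 2-tangle or a map on that cable.

Let $x_+$ and $x_-$ be the dots on the upper and lower arcs of $e$, and let $S$ denote a saddle. The minimal complex of $\sigma^{-2}$ is
\[
Y=\big[\,e\xrightarrow{\,x_+-x_-\,}e\xrightarrow{\ S\ }\one\,\big],
\]
which we place in degrees $-2,-1,0$. Define chain maps $i,u\colon\one\to Y$, where $i$ includes the last term and $u$ is the saddle to the first term. The cone of $u$ is Hogancamp's complex \cite{Hog19}
\[
Q=\big[\,\one\xrightarrow{\ S\ }e\xrightarrow{\,x_+-x_-\,}e\xrightarrow{\ S\ }\one\,\big].
\]
Let $q_{-3}$ and $q_0$ be the generators of $F(Q)$ given by its first and last terms.

\begin{prop}\label{prop:trefoil}
For some framing, the double $X$ of $T_{2,3}$ admits a chain map $f\colon Q\to X$ with $F(f)(q_0)\neq0$.
\end{prop}

\begin{proof}
Let $\tau=\sigma_2\sigma_1\sigma_3\sigma_2$ be the crossing of two cables. Put $X_0=\tr^2(\tau^3)$ and $X=YYX_0$; both are doubles of the trefoil.

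The all-1 resolution $\nu$ of $\tau$ consists of two nested arcs at the top and two at the bottom. One crossing joins the two top arcs, one joins the two bottom arcs, and the others join the two outer arcs. So the all-1 resolution of $X_0$ is $\one$ together with four circles, and Lemma~\ref{lem:adequate} shows that $\iota=\iota_{X_0}$ is visible. Hence $i\otimes i\otimes\iota$ is visible.

It suffices to show that one of
\[
u\otimes i\otimes\iota,\qquad i\otimes u\otimes\iota
\]
is null-homotopic. For then $\id_Y\otimes i\otimes\iota$ or $i\otimes\id_Y\otimes\iota$ extends over the cone $Q$, and the extension sends $q_0$ to $[i\otimes i\otimes\iota]$.

The minimal complex of $YY\simeq\sigma^{-4}$ is $[e\to e\to e\to e\to\one]$, with maps $x_+-x_-$, $x_++x_-$, $x_+-x_-$, $S$. So $\Hom(\one,YY)$ in homological degree $-2$ is $A/2xA\cong\qq$. This gives a relation
\begin{equation}\label{eq:relation}
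\lambda\,(u\otimes i)=\lambda'\,(i\otimes u),\qquad(\lambda,\lambda')\neq(0,0).
\end{equation}
Let $X'=\tr^2(Y^{[1]}Y^{[2]}\tau^3)$. Let $p,p'\colon\one\to X'$ be the composites of $\iota$ with $u^{[1]}\otimes i^{[2]}$ and with $i^{[1]}\otimes u^{[2]}$. We compare them in two ways.

First we slide $Y^{[2]}$ along the knot. Let $\omega$ be a 3-braid in which one strand passes over, or under, a cable. Fix an equivalence $\omega Y\to Y\omega$ over $\zz$ given by Reidemeister III moves. Over $\zz$, the group $\Hom(\one,Y)$ is free over $\zz[x]/(x^2)$ on $i$ and $u$. Since $\omega$ is invertible, $\Hom(\omega,\omega Y)$ and $\Hom(\omega,Y\omega)$ are infinite cyclic in the bidegrees of $i$ and of $u$, and are generated there by these maps. So the equivalence preserves each of $i$ and $u$ up to a sign. Passing through $\tau$ means passing through two copies of the same $\omega$. We use the same equivalence twice, and the signs cancel.

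Now move $Y^{[2]}$ around the closure to the bottom of $\tau^3$, where it is upright again, and then up through $\tau^3$. It arrives directly below $Y^{[1]}$. We obtain an equivalence $X'\to X$ that takes $p$ to $u\otimes i\otimes\iota$ and $p'$ to $i\otimes u\otimes\iota$. By \eqref{eq:relation}, $\lambda p=\lambda'p'$.

Next we slide along the resolution. Both $p$ and $p'$ factor through $\tr^2(Y^{[1]}Y^{[2]}\nu)$. Here the cable runs down through $Y^{[1]}$, turns around, and runs up through $Y^{[2]}$. Straightening it by a planar isotopy gives $YY'$, where $Y'$ is $Y$ rotated by a half turn. The rotation exchanges $x_+$ and $x_-$. So $Y'$ is isomorphic to $Y$ by the map that is $-\id$ on the first term and $\id$ on the others. This isomorphism fixes $i$ and negates $u$. By \eqref{eq:relation}, $\lambda p=-\lambda'p'$.

Thus $\lambda p=\lambda'p'=0$, and one of $p,p'$ is null-homotopic.
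\end{proof}

\subsection{An operator on six strands}
A flat 6-tangle is \emph{split} if it has no through strands. It is then a pair of crossingless matchings, one at the top and one at the bottom. Consider the matchings and split diagrams
\[
a=(16)(23)(45),\qquad b=(12)(36)(45),\qquad\alpha=(a,a),\qquad\beta=(b,a)=e^{[1]}\alpha,
\]
and put $G(Z)=H^*(M_\alpha Z)$.

In this subsection we consider complexes whose terms are sums of split diagrams in all degrees above some bound, and we work in degrees well above that bound. Stacking with a fixed finite complex moves the bound by a fixed amount. Our constructions are natural, so they also apply to complexes that are homotopy equivalent to such ones.

The closure of $\alpha$ has three circles. Reading off the coefficient of $1\otimes1\otimes1$ defines a natural map
\[
\gamma\colon\Kh(\cl Z)\to G(Z).
\]
Naturality holds because the closure of a split diagram has at most three circles, so a map of positive weight cannot reach quantum degree 3. Since $\tr^4\alpha$ is $\one$ together with a circle, $\gamma$ vanishes at the chain level on the kernel of the surjection $\pi\colon\cl Z\to M_{\one}(\tr^4Z)$. Therefore
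\begin{equation}\label{eq:factor}
\gamma\text{ factors through }\pi\colon\Kh(\cl Z)\to F(\tr^4Z).
\end{equation}

Next we define three linear functionals on morphisms. Let $s$ on $\Hom(\alpha,\beta)$ and $s'$ on $\Hom(\beta,\alpha)$ read off the coefficient of the saddle. Let $\partial$ on $\Hom(\beta,\beta)$ vanish outside weight 2, vanish on dots on the bottom arcs, and take the values
\[
\partial(x_{12})=1,\qquad\partial(x_{36})=-1,\qquad\partial(x_{45})=1
\]
on dots on the top arcs.

Each functional kills every composite of two positive-weight maps through a split diagram. For $s$ and $s'$ this follows from the weights. For $\partial$, the only composites to check are a saddle followed by its reverse, which equals the sum of the dots on the two arcs involved. The top arcs $(12)$ and $(45)$ are not adjacent. So we get $x_{12}+x_{36}$, or $x_{36}+x_{45}$, or a sum of bottom dots, and $\partial$ kills all of these.

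It follows that if $\ell$ is one of these functionals, defined on $\Hom(d,d')$, then
\[
\ell(hh')=\ell(h)\,M_d(h')+M_{d'}(h)\,\ell(h')
\]
for matrices $h,h'$ of maps between split diagrams. Apply this identity to the square of the differential and to the equation defining a chain map. We find that applying $\ell$ to the differential gives a map $\ell_*\colon H^j(M_dZ)\to H^{j+1}(M_{d'}Z)$ that commutes with chain maps. Define the natural operator
\[
\Phi=s'_*\,\partial_*\,s_*\colon G^j(Z)\to G^{j+3}(Z).
\]

The basic example is $Q^{[1]}\alpha=[\alpha\to\beta\to\beta\to\alpha]$. Its middle map is $x_{12}-x_{36}$, so
\begin{equation}\label{eq:PhiQ}
\Phi(q_{-3})=\pm2\,q_0\quad\text{in }G(Q^{[1]}\alpha)=F(Q).
\end{equation}
In contrast, $\Phi$ ignores a tangle attached in any of the other five positions.

\begin{lem}\label{lem:Phi}
Let $W$ be a complex of 2-tangles. For $j=1,2,3$ there are natural identifications
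\[
G(ZW^{[j]})=G(Z)\otimes F(W),\qquad G(W^{[j]}Z)=F(W)\otimes G(Z),
\]
with the following properties, up to Koszul signs.
\begin{enumerate}[label=(\alph*)]
\item Under the planar isotopy $\cl(ZW^{[j]})\cong\cl(W^{[j]}Z)$, the two maps $\gamma$ differ by swapping the factors.
\item On $G(ZW^{[j]})$, we have $\Phi=\Phi_Z\otimes\id$ for every $j$.
\item On $G(W^{[j]}Z)$, we have $\Phi=\id\otimes\Phi_Z$ if $j\neq1$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $W$ and $Z$ minimal. A term $e$ of $W$ produces an arc joining the two endpoints of the $j$th cable, and $a$ has no such arc. So only the terms $\one$ of $W$ contribute to $M_\alpha$. This gives the identifications and (a).

In the situations of (b) and (c), the same reasoning applies to $M_\beta$. The entries of the differential of $W$ between terms $\one$ are polynomials in dots. In (b) these dots lie on bottom arcs, so all three functionals ignore them. This proves (b).

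In (c) the dots may contribute to $\partial_*$, and $\Phi$ differs from $\id\otimes\Phi_Z$ by an operator on $F(W)$ tensored with $s'_*s_*$. We claim that $s'_*s_*=0$ on $G(Z)$. Consider the weight-2 entries from $\alpha$ to $\alpha$ in the square of the differential of $Z$. There are six saddles from $\alpha$ to split diagrams. Composing them with their reverses gives
\[
x_{16}+x_{23},\qquad x_{23}+x_{45},\qquad x_{45}+x_{16}
\]
on the top, and the same three sums on the bottom. These six elements are linearly independent over $\qq$, so the coefficient of each vanishes. The coefficient of the first is $s'_*s_*$.
\end{proof}

\subsection{The doubled torus knot}
We apply $\Phi$ to torus braids by means of the following result of Rozansky; see also \cite{Wil21} and \cite[\S2.2]{MMSW23}.

\begin{thm}[\cite{Roz10}]\label{thm:roz}
Orient an even number of strands alternately. The complex of $k$ right-handed full twists is homotopy equivalent to a complex whose terms in homological degrees greater than $-k$ are sums of diagrams with no through strands.
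\end{thm}

Let $\rho=\sigma_1\sigma_2\cdots\sigma_5$ and $\Theta=\rho^{6k+2}$, with the strands oriented alternately. The braid $\rho^2$ carries one cable across the other two and gives it a full twist. So $\Theta$ permutes the three cables cyclically, and $\tr^4\Theta$ is a double of $T_{3,3k+1}$. Since $\rho^6$ is the full twist and $\rho^2$ has ten crossings, the minimal complex of $\Theta$ is split in degrees greater than $10-k$.

\begin{lem}\label{lem:theta}
For $k\gg0$, there is a chain map $\theta\colon\alpha\to\Theta$ of homological degree $0$ such that $\theta_0=G(\theta)(1)$ is nonzero.
\end{lem}

\begin{proof}
Attaching $\rho$ to a crossingless matching rotates the matching cyclically, up to isotopy. Every crossingless matching is compatible with the alternating orientation. So for split $d$, the space $\Hom(d,\Theta)$ is the Khovanov homology of an unlink with at most three components, and it lies in homological degree 0. Since $\rho^2$ preserves $a$, there are three components when $d=\alpha$. Let $\theta$ be the class $1\otimes1\otimes1$. Its quantum degree is maximal among all the spaces $\Hom(d,\Theta)$ with $d$ split.

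Replace $\Theta$ by its minimal complex. Its top homological degree is at least 0, so its top term is split. The inclusion of a summand of the top term is a chain map, and by minimality it is not null-homotopic. Hence the top degree is 0, and these inclusions have quantum degree at most that of $\theta$. So every nonzero entry of $\theta$ has weight 0. Since $M_\alpha\Theta$ has zero differential, $\theta_0\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Take $X$ from Proposition~\ref{prop:trefoil}, and set
\[
Z=X^{[1]}\Theta,\qquad T=\tr^4Z,\qquad W=\bar X.
\]
Then $T$ is a double of $T_{2,3}\#T_{3,3k+1}$, and this fixes the framing. The complexes $X$ and $W$ do not depend on $k$. So for $k\gg0$, the maps $\gamma$ and $\Phi$ are defined in every degree that occurs below.

We first show that $F(t)\neq\id$. Consider the chain map
\[
c_X^{[1]}\otimes\theta\colon\ \alpha\longrightarrow W^{[1]}Z,
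\]
and let $v\in\Kh(\cl(WT))$ be the image of $1\otimes1\otimes1$ under its closure. The operator $\Phi$ vanishes on the one-term complex $\alpha$. By naturality and \eqref{eq:coev},
\begin{equation}\label{eq:v}
\Phi\gamma(v)=0,\qquad\gamma(v)=\sum_l\bar\xi_l\otimes(\xi_l\otimes\theta_0)\in F(W)\otimes G(Z),
\end{equation}
where $\{\bar\xi_l\}$ and $\{\xi_l\}$ are bases of $F(W)$ and $F(X)$.

Now follow $v$ as $W$ slides around the knot. For some ordering $\{j,j'\}=\{2,3\}$, the link passes through the closures of
\[
W^{[1]}Z\ \to\ ZW^{[j]}\ \rightsquigarrow\ W^{[j]}Z\ \to\ ZW^{[j']}\ \rightsquigarrow\ W^{[j']}Z\ \to\ ZW^{[1]}\ \rightsquigarrow\ W^{[1]}Z.
\]
Each straight arrow is an isotopy of 6-tangles rel boundary. It induces a chain map of tangle complexes, so it preserves $\ker(\Phi\gamma)$. Each wavy arrow is a planar isotopy around the closure. The first two preserve $\ker(\Phi\gamma)$ by Lemma~\ref{lem:Phi}. Thus the class still lies in $\ker(\Phi\gamma)$ when it reaches $ZW^{[1]}$. Parts (a) and (b) of the lemma then give
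\begin{equation}\label{eq:muv}
\gamma(\mu_Wv)\in F(W)\otimes\ker\Phi_Z.
\end{equation}

Suppose that $F(t)=\id$. By Lemmas~\ref{lem:F} and \ref{lem:roll}, $\pi(\mu_Wv)=\pm\pi(v)$ in $F(W)\otimes F(T)$. So $\gamma(\mu_Wv)=\pm\gamma(v)$ by \eqref{eq:factor}. Comparing \eqref{eq:v} with \eqref{eq:muv}, we see that $\Phi_Z$ vanishes on $F(X)\otimes\theta_0$. However, pushing \eqref{eq:PhiQ} forward along $f^{[1]}\otimes\theta\colon Q^{[1]}\alpha\to Z$ gives
\[
\Phi_Z\big(F(f)(q_{-3})\otimes\theta_0\big)=\pm2\,F(f)(q_0)\otimes\theta_0\neq0.
\]
This contradiction shows that $F(t)\neq\id$.

By Proposition~\ref{prop:unipotent}, $F(t)$ is a nontrivial unipotent automorphism of a rational vector space. So no nonzero power of it is $\pm\id$. The theorem now follows from \eqref{eq:coev}, since $[c_n]=\pm(\id\otimes F(t)^n)[c_T]$.
\end{proof}

\section{Braided surfaces and arbitrary knots}

To reach every concordance class, we will take boundary sums of our disks with a fixed surface. That surface must itself have a nonzero Khovanov class, which a given surface need not have. In this section we arrange this by changing the boundary by a ribbon concordance.

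\subsection{A visible band}
The following tangle closes up to a $(3,-3,3)$ pretzel knot. It is modeled on the two slice disks of $9_{46}$ studied in \cite{SS22,HS24}.

\begin{lem}\label{lem:P}
The 2-tangle $P=(\sigma^3+\sigma^{-3})\sigma^3$ admits a ribbon concordance $e\to P$. It also admits a visible cobordism $\one\to P$ given by one band joining the two strands.
\end{lem}

\begin{proof}
Read from left to right, $\sigma^3+\sigma^{-3}$ is a string link followed by its reflection. So it admits a ribbon concordance from $e$. Since $e\sigma^3$ is isotopic to $e$, the first claim follows.

For the second, use the cobordism
\[
\one\ \cong\ \sigma^{-3}\sigma^3=(e+\sigma^{-3})\sigma^3\ \longrightarrow\ (\sigma^3+\sigma^{-3})\sigma^3,
\]
where $e\to\sigma^3$ is a band with three half twists. This band induces $\pm\iota_{\sigma^3}$. By Lemma~\ref{lem:F}, it suffices to show that $F$ is nonzero on the resulting map $\sigma^{-3}\to\sigma^3+\sigma^{-3}$. Precomposing that map with $\iota_{\sigma^{-3}}$ gives $\pm\iota_{\sigma^3+\sigma^{-3}}$.

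The all-1 resolution of $\sigma^3+\sigma^{-3}$ is $\one$ together with two circles. The three left crossings join the left arc and the two circles in a triangle, and the three right crossings join the two arcs. So Lemma~\ref{lem:adequate} applies.
\end{proof}

\begin{cor}\label{cor:Ppm}
There are 2-tangles $P_\pm$ with ribbon concordances $\sigma^{\pm1}\to P_\pm$ and visible ribbon cobordisms $\one\to P_\pm$ that are diffeomorphic to disks.
\end{cor}

\begin{proof}
Let $P'$ be $P$ placed on the last two of three strands, and set
\[
P_\pm=\tr\big(P'\cdot\sigma_1^{\mp1}P'\sigma_1^{\pm1}\big).
\]
The operations that preserve visibility give a visible cobordism $\one\to P_\pm$. It consists of one birth and two bands, which join the new circle to the two strands. So it is a disk.

Let $e_2$ be $e$ on the last two strands. Lemma~\ref{lem:P} gives a ribbon concordance to $P_\pm$ from $\tr(e_2\sigma_1^{\mp1}e_2\sigma_1^{\pm1})$. A Reidemeister I move turns this into $\tr(e_2\sigma_1^{\pm1})=\sigma^{\pm1}$.
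\end{proof}

Since $P_\pm$ connects its endpoints as a crossing does, these disks orient the two strands of $\one$ in parallel, just as a half-twisted band does.

\subsection{Surfaces of every genus}

\begin{prop}\label{prop:visible}
Let $K$ be a knot and let $N\geq g_4(K)$. There is a tangle $R$, and a ribbon concordance from $K$ to $\cl R$, with the following property. For each $g$ with $g_4(K)\leq g\leq N$, there is a visible ribbon cobordism $S_g\colon\one\to R$ such that $\widehat S_g$ is connected, oriented, and of genus $g$.
\end{prop}

\begin{proof}
Take a connected surface of genus $g_4(K)$ bounded by $K$, and put it in normal form, with births first and deaths last \cite{KSS82}. Choose saddles that cancel the deaths in the abstract surface, and perform them after the other saddles. This splits the surface into a ribbon surface of the same genus, bounded by a knot $K_1$, and the reverse of a ribbon concordance $K\to K_1$.

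By Rudolph \cite{Rud83}, every oriented ribbon surface is isotopic to a braided surface. So $K_1$ is the closure of a braid
\[
\prod_l w_l\,\sigma_{i_l}^{\epsilon_l}\,w_l^{-1},\qquad\epsilon_l=\pm1,
\]
and the surface is built from parallel disks by attaching a half-twisted band for each factor. After stabilizing, we may assume that there are at least two strands.

Form $R$ by replacing each central crossing $\sigma_{i_l}^{\epsilon_l}$ with $P_{\epsilon_l}$, and then appending $N-g_4(K)$ copies of $P_+P_-$ on the first two strands. Corollary~\ref{cor:Ppm} gives a ribbon concordance $K_1\to\cl R$.

To build $S_g$, replace each half-twisted band by the visible disk $\one\to P_{\epsilon_l}$. This preserves connectedness, orientations, and Euler characteristic. For $g-g_4(K)$ of the appended factors, use the product of the two visible disks, which raises the genus by one. For the others, use the ribbon concordance $\one\cong\sigma\sigma^{-1}\to P_+P_-$. Every factor is visible, so $S_g$ is visible.
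\end{proof}

\section{Exotic families}

The topological isotopies come from the following theorem of Conway and Powell.

\begin{thm}[\cite{CP21}]\label{thm:CP}
Two slice disks in $B^4$ for the same knot are topologically isotopic rel boundary if both complements have infinite cyclic fundamental group.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $C=\sigma^{-1}+\sigma^{-1}$ be the negative clasp. A band with a full twist induces $\pm\iota_C\colon\one\to C$, which is visible by Lemma~\ref{lem:adequate}. Put
\[
E_n=c_n\otimes\iota_C\colon\one\to\bar TTC.
\]
The surface $\widehat E_n$ consists of two parallel copies of $D_n$ joined by this band, so it is $\Wh(D_n)$. Its movie has no deaths. By Theorem~\ref{thm:order}, the classes $[E_n]=[c_n]\otimes[\iota_C]$ are pairwise distinct up to sign. By \eqref{eq:pi}, so are the classes $\Kh(\Wh(D_n))$. They form a single orbit of the self-isotopy $t$ of $\cl(\bar TTC)$, which therefore acts with infinite order.

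We recall from \cite{GHKP} why the complement of $\Wh(D_n)$ has group $\zz$. Inside a tubular neighborhood of $D_n$, the group of the complement is generated by two meridians that the band identifies, so it is $\zz$. A meridian of $D_n$ is trivial in this group, since it has linking number zero with $\Wh(D_n)$. The same meridian normally generates the group of the exterior of $D_n$. Van Kampen's theorem gives the claim, and Theorem~\ref{thm:CP} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the $r$-tangle $R$ and the cobordisms $S_g$ from Proposition~\ref{prop:visible}. On $r+1$ strands, place $S_g$ on the first $r$ strands and stack it with $E_n$ on the last two. The associated surface in $B^4$ is the boundary sum $\widehat S_g\,\natural\,\Wh(D_n)$, a ribbon surface of genus $g$. Its boundary
\[
L=\cl R\ \#\ \cl(\bar TTC)
\]
does not depend on $g$ or $n$. The second summand is a ribbon knot, so there is a ribbon concordance $K\to L$.

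Fix $g$. By Theorem~\ref{thm:core}, these surfaces are topologically isotopic rel boundary. The map $\pi$ sends their Khovanov classes to $[S_g]\otimes[E_n]$. Since $[S_g]\neq0$, the classes are pairwise distinct up to sign.

Proposition~\ref{prop:asym} below provides ribbon concordances from $L$ to infinitely many hyperbolic knots $K'$ with trivial symmetry group. Attach one of them to $\widehat S_g\,\natural\,\Wh(D_n)$ to obtain $\Sigma_n$. The topological isotopies extend by the identity. The Khovanov classes remain distinct because the concordance induces an injection.

Finally, suppose that a diffeomorphism of $B^4$ carries $\Sigma_n$ to $\Sigma_{n'}$. Its restriction to $(S^3,K')$ is isotopic to the identity through diffeomorphisms of the pair. After a change in a collar, we may assume that it fixes $S^3$ pointwise. Surfaces in $B^4$ that are diffeomorphic rel boundary are isotopic rel boundary \cite[Lemma 4.7]{MWW22}. Hence $\Kh(\Sigma_n)=\pm\Kh(\Sigma_{n'})$, and $n=n'$.
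\end{proof}

\appendix
\section{Removing symmetries}

Silver and Whitten \cite{SW05} showed that every knot admits a ribbon concordance to a hyperbolic knot. We need to control the symmetry group as well.

\begin{prop}\label{prop:asym}
Every knot $L$ admits ribbon concordances to infinitely many hyperbolic knots with trivial symmetry group.
\end{prop}

We use two results of Myers \cite[Theorem 1.1 and Lemma 2.1]{Mye93}. Call a compact orientable Haken 3-manifold other than a ball \emph{excellent} if it is irreducible, boundary-irreducible, anannular, and atoroidal.
\begin{enumerate}[label=(\roman*)]
\item A proper arc in a link exterior is homotopic rel endpoints to an arc with excellent exterior.
\item Suppose that cutting $M$ along a connected two-sided surface of negative Euler characteristic gives an excellent manifold, in which the two copies of the surface and the rest of the boundary are incompressible. Then $M$ is excellent.
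\end{enumerate}

\begin{proof}
There are infinitely many hyperbolic ribbon knots whose complements have trivial isometry group, namely the knots $J_m$ with $m\gg0$ of \cite[\S3.3 and Appendix A]{HS24}. Choose one, $J$, whose exterior is not a JSJ piece of the exterior of $L$.

Let $U$ be an unknot split from $L\#J$. By (i), we can join $L\#J$ to $U$ by an arc with excellent exterior. Let $L'$ be a band sum along this arc, and let $c$ be a small circle around the band. The disk bounded by $c$ meets the exterior $M$ of $L'\cup c$ in a pair of pants $\Pi$. Cutting $M$ along $\Pi$ returns the excellent manifold, whose boundary is now divided into two pairs of pants and three annuli along essential curves. By (ii), $M$ is excellent, so it is hyperbolic by Thurston's theorem.

Performing $1/r$-surgery on $c$ twists the band. The resulting knot $K'_r$ is still a band sum of $L\#J$ and $U$, so it admits a ribbon concordance from $L$. For $r\gg0$, hyperbolic Dehn surgery shows that $K'_r$ is hyperbolic and that the surgery core is its unique shortest geodesic. The length of the core tends to zero, so infinitely many distinct knots occur. A symmetry of $K'_r$ is represented by an isometry of its complement, which preserves the core and so restricts to $M$. By Mostow--Prasad rigidity, it suffices to show that an isometry $h$ of $M$ is trivial if it preserves each cusp and the meridian slope of $L'$.

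Such an $h$ preserves the longitude slope of $c$, which is the only null-homologous slope on that cusp. We may take $\Pi$ to be totally geodesic \cite{Ada85}. Distinct translates of $\Pi$ under powers of $h$ have the same boundary slopes, so they are disjoint in the cusps. They are therefore disjoint everywhere, because a thrice-punctured sphere contains no simple closed geodesic.

The translates cap off to disks bounded by $c$, each meeting $L'$ twice. These disks cut $(S^3,L')$ into 2-tangles. Close each tangle with one arc in each of its two boundary disks, obtaining links $L_1,\dots,L_p$. The exterior of $L_i$ is the corresponding piece of $M$ with a 2-handle attached along the longitude of $c$. So $h$ permutes these links by homeomorphisms.

Cutting the band at $\Pi$ expresses $(L\#J)\sqcup U$ as a connected sum of $L_1,\dots,L_p$. By uniqueness of prime decompositions, the exterior of $J$ occurs exactly once among the JSJ pieces of the exteriors of all the components of the $L_i$. Thus $h$ preserves the piece of $M$ and the component in which it occurs. Extend $h$ periodically over the 2-handle and over neighborhoods of the other components. This gives a finite-order diffeomorphism of the exterior of that component. By equivariant geometrization \cite{MS86,DL09}, we may assume that it preserves the exterior of $J$ and acts there by an isometry. That isometry is trivial. A finite-order diffeomorphism of a connected manifold that fixes an open set is the identity. So $h$ is the identity on a piece of $M$, and hence on $M$.
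\end{proof}

\end{document}
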